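\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\oP}{\mathcal P}
\newcommand{\oN}{\mathcal N}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\mex}{mex}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Pow}{Pow}
\DeclareMathOperator{\sig}{sig}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Periodicity of Kotzig's Nim via Finite Characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Kotzig's Nim, two players take turns moving a token around a circle of $n$
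cells, using steps from a fixed finite set and never landing on a cell twice.
Guy's list of unsolved problems in combinatorial games asks whether the outcome
is eventually periodic in $n$ for every move set. We prove that it is. The same
holds for nim-values and for mis\`ere play, and a period and preperiod can be
computed from the move set. More generally, a finite automaton computes the
values of all positions. We obtain similar results for Geography on products of
two directed cycles, one of them fixed, and for steps that are rational
fractions of the circle. We also show that the size of the automaton has no
elementary bound in terms of the largest step.
\end{abstract}

\section{Introduction}

When a combinatorial game depends on a size parameter, a basic question is
whether its outcome eventually repeats. Consider \emph{Kotzig's Nim}, also
called \emph{Modular Nim}~\cite{WW,FJKS}. A token stands on cell $0$ of a circle
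whose cells are the residues modulo $n$, and a finite set $S$ of steps is given.
Two players alternately move the token from its cell $i$ to a cell $i+s$, with
$s\in S$, that it has not occupied before. A player who cannot move loses. For
example, if $S=\{1,2\}$, then the second player wins for $n=1,3,7$, and the
first player wins for all other $n$.

Only special move sets have been solved, each by an analysis of its own. In his
list of unsolved problems, Guy~\cite{Guy} asks whether the game is eventually
periodic in the length of the circle for \emph{every} finite move set. He also
asks for an analysis of the mis\`ere version, in which a player who cannot move
wins; see also~\cite{GN}.

The usual argument for subtraction games does not apply here. The token can go
around the circle several times, and each lap leaves a pattern of used cells
that restricts the later laps. The future of the game thus depends on a record
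whose length grows with $n$.

What stays bounded is the number of times that the token enters or leaves a
given stretch of the circle: each time, it uses up one of the few cells near the
two ends. We summarize such a stretch by its \emph{characteristic}. This records
the result of entering the stretch, as a function of the results of leaving it
again. The latter depend on the characteristic of whatever is left of the
stretch, so the description looks circular. However, what is left has one
boundary cell fewer, and the recursion ends with a finite set of possible
characteristics. Two stretches of different lengths must then have the same
characteristic, and exchanging them gives a period.

\subsubsection*{Setting}

All games are finite and impartial. Digraphs are finite unless stated otherwise;
loops are discarded and parallel arcs are identified. Move sets may contain
negative as well as positive integers. A sequence $(f_n)$ is \emph{eventually
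periodic}, with preperiod $n_0$ and period $p\geq1$, if $f_{n+p}=f_n$ for all
$n\geq n_0$. A bound is \emph{elementary} if it is at most a tower of
exponentials of fixed height.

\subsubsection*{Summary of main results}

We answer the periodicity question affirmatively. For every finite
$S\subseteq\Z$, the outcome and the nim-value of Kotzig's Nim are eventually
periodic in $n$, in both normal and mis\`ere play
(Theorem~\ref{thm:periodic}). The proof gives an explicit bound, and an
algorithm that takes $S$ and returns a description of the entire sequence.
Arbitrary positions, written as binary words, are evaluated by a finite
automaton (Theorem~\ref{thm:regular}), so that for fixed $S$ a winning move can
be found in linear time.

Periodicity extends to Geography on the product $C_m\times C_n$ of directed
cycles for every fixed $m$ (Corollary~\ref{cor:torus}), and to Kotzig's Nim with
steps such as $\lfloor n/2\rfloor+1$ (Corollary~\ref{cor:fractions}). Our bounds
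are towers of exponentials whose height grows with the largest step. For the
automata, we show that no fixed height suffices (Theorem~\ref{thm:lower}).

\subsubsection*{Related work}

Kotzig's Nim is discussed in \emph{Winning Ways}~\cite[Chapter~15]{WW}.
Fraenkel, Jaffray, Kotzig and Sabidussi~\cite{FJKS} study its periodic behaviour
for two steps with a small difference, and Tan and Ward~\cite{TW} solve the case
$S=\{1,4\}$. Geography on $C_m\times C_n$ was investigated by Nowakowski and
Poole~\cite{NP}, whose results include the cases $m=2$ and $m=3$, and by Hogan
and Horrocks~\cite{HH} for $m=4$. These works determine the winner explicitly in
the cases that they treat. To our knowledge, periodicity for arbitrary $S$, or
for arbitrary $m$, has not been proved before.

The closest work in method is Bodlaender's linear-time algorithm for the winner
of Geography on graphs of bounded treewidth~\cite{Bod}. The idea of keeping only
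a bounded amount of information about the part of the graph behind a small
separator is his. Our characteristic is a version of this idea that works for
any finite-valued evaluation of games. For the normal-play outcome, the
replacement property in Theorem~\ref{thm:replacement} should be regarded as
implicit in his dynamic programming. We give a direct proof that does not rely
on his results. Older relatives are Shepherdson's tables for two-way
automata~\cite{She} and Hennie's crossing sequences~\cite{Hen}.

Our lower bound combines the familiar encoding of quantifiers in
Geography~\cite{Sch,LS} with a theorem of Meyer and Stockmeyer~\cite{Mey,Sto}.
That theorem is the only substantial result that we use without proof, and it is
needed only in Section~\ref{sec:lower}.

\subsubsection*{Contents}

Section~\ref{sec:games} introduces the games and their evaluations, and
Section~\ref{sec:char} constructs characteristics.
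Section~\ref{sec:kotzig} proves the results on Kotzig's Nim, which
Section~\ref{sec:boards} extends to other boards. Section~\ref{sec:lower}
contains the lower bound, and Section~\ref{sec:conclusions} lists some remaining
questions.

\section{Geography and Its Evaluations}\label{sec:games}

Kotzig's Nim is a special case of Geography. We first fix notation for this
game, and then introduce a notion that lets us treat outcomes and nim-values, in
normal and mis\`ere play, at the same time.

\subsection{Positions}

For a vertex $v$ of a digraph $D$, let $\out_D(v)$ be its set of out-neighbours,
and let $D-v$ be the result of deleting $v$. A \emph{position} of Geography is a
pair $(D,v)$. Its \emph{options} are the positions $(D-v,w)$ with
$w\in\out_D(v)$.

For a subset $S$ of an abelian group $\Gamma$, the Cayley digraph
$\Cay(\Gamma,S)$ has vertex set $\Gamma$ and arcs $g\to g+s$ for $s\in S$. We
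use the same letter for the image of $S$ in a quotient of $\Gamma$.

\begin{definition}[Kotzig's Nim]\label{def:kotzig}
Let $S\subseteq\Z$ be finite. A \emph{position word} is a binary word
$x=x_0\cdots x_{n-1}$ with $n\geq1$ and $x_0=1$. Let $D_S(x)$ be the subgraph of
$\Cay(\Z/n\Z,S)$ induced by $\{i : x_i=1\}$, and put
\[
  K_S(x):=(D_S(x),0).
\]
The starting position on a circle of length $n$ is $K_S(1^n)$.
\end{definition}

Thus a position word lists the cells starting from the token, with a $0$ for
each cell that the token has already left. We allow all position words, whether
or not they can arise from a starting position.

\subsection{Evaluations}

\begin{definition}[Evaluation]
An \emph{evaluation} is a finite set $V$ with a function
$\varphi:\Pow(V)\to V$, where $\Pow$ denotes the power set. The \emph{value} of
a game $G$ is defined recursively by
\[
  \val(G):=\varphi\bigl(\{\val(G') : G'\text{ is an option of }G\}\bigr).
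\]
\end{definition}

\begin{example}\label{ex:evaluations}
We write $\oN$ for a win of the player to move and $\oP$ for a loss.
\begin{enumerate}
\item \emph{Outcomes.} Let $V=\{\oP,\oN\}$. For normal play, put
  $\varphi(X)=\oN$ exactly if $\oP\in X$. For mis\`ere play, put
  $\varphi(X)=\oN$ exactly if $\oP\in X$ or $X=\emptyset$.
\item \emph{Nim-values.} Let $d\geq1$, $V=\{0,\dots,d\}$ and
  $\varphi(X)=\min(d,\mex X)$, where $\mex X$ is the least natural number not in
  $X$. If $|X|\leq d$, then $\mex X\leq d$. Hence $\val$ is the nim-value on all
  digraphs of out-degree at most $d$; for Kotzig's Nim, any $d\geq|S|$ will do.
  Changing $\varphi(\emptyset)$ to $1$ gives the mis\`ere nim-value.
\item \emph{Mis\`ere sums.} Fix a game $H$, and let $V$ be the set of functions
  from the subpositions of $H$ to $\{\oP,\oN\}$. Define $\varphi(X)(H')$ by
  recursion on $H'$. It is $\oN$ exactly if $f(H')=\oP$ for some $f\in X$, or
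  $\varphi(X)(H'')=\oP$ for some option $H''$ of $H'$, or $X$ is empty and $H'$
  has no options. Then $\val(G)(H)$ is the mis\`ere outcome of the disjunctive
  sum $G+H$.
\end{enumerate}
\end{example}

Until the end of Section~\ref{sec:boards}, we fix an arbitrary evaluation
$(V,\varphi)$.

\section{Characteristics of Pieces}\label{sec:char}

For a finite set $B$, a \emph{$B$-piece} is a digraph whose vertex set contains
$B$. We call $B$ its \emph{boundary}, and the other vertices \emph{interior}.
Given $B$-pieces $A$ and $C$, we rename interior vertices so that the two pieces
share only $B$, and write $A\oplus C$ for their union.

If $v$ is interior to one of the pieces, then all arcs at $v$ belong to that
piece, and deleting $v$ does not affect the other piece. For $b\in B$, we have
\begin{equation}\label{eq:boundary}
  \out_{A\oplus C}(b)=\out_A(b)\cup\out_C(b),
  \qquad
  (A\oplus C)-b=(A-b)\oplus(C-b),
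\end{equation}
where the last two pieces have the boundary $B-b:=B\setminus\{b\}$.

In Section~\ref{subsec:construction}, we assign to each $B$-piece an element of
a finite set that depends only on $B$ and $V$. In
Section~\ref{subsec:replacement}, we show that this element determines how the
piece behaves inside any larger digraph.

\subsection{Construction of the Characteristic}\label{subsec:construction}

By recursion on $|B|$, we define finite sets $T_B$ and $R_B$:
\[
  T_B:=\prod_{b\in B}\Bigl(T_{B-b}\times\Pow(V)^{R_{B-b}}\Bigr),
  \qquad
  R_B:=V^{B\times T_B}.
\]
In particular, $T_\emptyset$ and $R_\emptyset$ are singletons. If $|B|=k$, then
$|T_B|=t_k$, where
\begin{equation}\label{eq:size}
  t_0=1,\qquad
  t_{k+1}=\Bigl(t_k\cdot 2^{|V|^{kt_k+1}}\Bigr)^{k+1}.
\end{equation}
We call the elements of $R_B$ \emph{exit rules}. An exit rule prescribes a value
for the situation in which the token has reached a given boundary vertex and the
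remaining piece has a given characteristic.

\begin{definition}[Characteristic]\label{def:char}
By simultaneous recursion on $|B|$, we define the \emph{characteristic}
$\chi_B(A)\in T_B$ of a $B$-piece $A$, and an element $e_\rho(A,w)\in V$ for
each $\rho\in R_B$ and each vertex $w$ of $A$.

The component of $\chi_B(A)$ at $b\in B$ is the pair
\begin{equation}\label{eq:char}
  \Bigl(\chi_{B-b}(A-b),\quad
  \rho\mapsto\{e_\rho(A-b,w) : w\in\out_A(b)\}\Bigr),
\end{equation}
where $\rho$ ranges over $R_{B-b}$. Once $\chi_B$ is defined on all $B$-pieces,
we define $e_\rho$ for $\rho\in R_B$ by recursion on the number of vertices:
\begin{equation}\label{eq:relative}
  e_\rho(A,w):=
  \begin{cases}
    \rho(w,\chi_B(A)) & \text{if }w\in B,\\
    \varphi\bigl(\{e_\rho(A-w,u) : u\in\out_A(w)\}\bigr) & \text{otherwise.}
  \end{cases}
\end{equation}
\end{definition}

Note that \eqref{eq:char} refers only to boundaries smaller than $B$. The
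characteristic can be computed from $A$, and it does not depend on the names of
the interior vertices.

\subsection{Replacing a Piece}\label{subsec:replacement}

\begin{theorem}[Replacement]\label{thm:replacement}
Let $A$, $A'$ and $C$ be $B$-pieces with $\chi_B(A)=\chi_B(A')$. For every
vertex $v$ of $C$, we have
\[
  \val(A\oplus C,v)=\val(A'\oplus C,v).
\]
\end{theorem}

For the proof, we need to know that an exit rule which is correct on the
boundary also gives the correct values in the interior.

\begin{lemma}\label{lem:exit}
Let $C$ be a $B$-piece and $\rho\in R_B$. Suppose that
\[
  \rho(b,\chi_B(E))=\val(E\oplus C,b)
\]
for all $B$-pieces $E$ and all $b\in B$. Then $e_\rho(E,w)=\val(E\oplus C,w)$
for all $B$-pieces $E$ and all vertices $w$ of $E$.
\end{lemma}

\begin{proof}
We use induction on the number of vertices of $E$. For $w\in B$, the claim is
the assumption. If $w$ is interior, then the options of $(E\oplus C,w)$ are the
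positions $((E-w)\oplus C,u)$ with $u\in\out_E(w)$. By the induction hypothesis,
their values are the $e_\rho(E-w,u)$. The claim follows from
\eqref{eq:relative}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:replacement}]
We use induction on the number of vertices of $C$, proving the statement for all
$B$, $A$, $A'$ and $v$ at once. If $C$ is empty, there is nothing to prove.
Otherwise, it suffices to show that the options of the two positions have the
same set of values.

Suppose that $v$ is interior to $C$. The options are $(A\oplus(C-v),w)$ and
$(A'\oplus(C-v),w)$, respectively, for $w\in\out_C(v)$. Corresponding options
have equal values by the induction hypothesis.

Now suppose that $v=b\in B$. By \eqref{eq:boundary}, the options of
$(A\oplus C,b)$ are the positions
\[
  \bigl((A-b)\oplus(C-b),\,w\bigr)
  \qquad\text{with } w\in\out_C(b)\text{ or }w\in\out_A(b),
\]
and similarly for $A'$. We consider the two kinds of options separately.

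\emph{Moves along arcs of $C$.} The first entry of \eqref{eq:char} gives
$\chi_{B-b}(A-b)=\chi_{B-b}(A'-b)$. Each $w\in\out_C(b)$ is a vertex of $C-b$.
By the induction hypothesis for $C-b$, the move to $w$ has the same value for
$A$ as for $A'$.

\emph{Moves along arcs of $A$ or $A'$.} Let $E$ be any $(B-b)$-piece and let
$c\in B-b$. Again by the induction hypothesis for $C-b$, the value
$\val(E\oplus(C-b),c)$ depends only on $c$ and $\chi_{B-b}(E)$. Hence there is
an exit rule $\rho\in R_{B-b}$ with
\[
  \rho(c,\chi_{B-b}(E))=\val(E\oplus(C-b),c)
\]
for all such $E$ and $c$; on elements of $T_{B-b}$ that are not characteristics
of pieces, we define it arbitrarily. By Lemma~\ref{lem:exit}, the sets of values
that we have to compare are
\[
  \{e_\rho(A-b,w) : w\in\out_A(b)\}
  \quad\text{and}\quad
  \{e_\rho(A'-b,w) : w\in\out_{A'}(b)\}.
\]
They are equal by the second entry of \eqref{eq:char}, applied to $\rho$.
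\end{proof}

\section{Periodicity of Kotzig's Nim}\label{sec:kotzig}

Fix an integer $r\geq1$ and a move set $S\subseteq[-r,r]$. Here and below,
intervals consist of integers. Our main result is the following:

\begin{theorem}\label{thm:periodic}
The sequence $n\mapsto\val(K_S(1^n))$ is eventually periodic. A preperiod $n_0$
and a period $p$ with $n_0+p\leq 2r+t_{2r}$ can be computed from $S$ and the
evaluation.

In particular, for every finite move set, the outcome and the nim-value of
Kotzig's Nim are eventually periodic in the length of the circle, in both normal
and mis\`ere play.
\end{theorem}

We prove this in Section~\ref{subsec:cut}, and treat arbitrary positions in
Section~\ref{subsec:automaton}.

\subsection{Cutting the Circle}\label{subsec:cut}

Let $x$ be a position word of length $m\geq2r$. We define a piece $A(x)$ with
vertices $\{i\in[0,m) : x_i=1\}$ and an arc $i\to j$ whenever the integer $j-i$
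lies in $S$. Its boundary consists of its vertices in $[0,r)\cup[m-r,m)$. To
make the names of these vertices independent of $m$, we call $i$ the
\emph{$i$-th left vertex} and $m-r+i$ the \emph{$i$-th right vertex}, for
$0\leq i<r$.

The \emph{signature} $\sig(x)$ consists of the first $r$ letters of $x$, the
last $r$ letters of $x$, and the characteristic of $A(x)$. For position words of
length less than $2r$, we put $\sig(x):=x$. There are only finitely many
signatures.

\begin{lemma}\label{lem:signature}
If $\sig(x)=\sig(x')$, then $\val(K_S(xy))=\val(K_S(x'y))$ for every binary word
$y$.
\end{lemma}

\begin{proof}
We may assume that $x$ and $x'$ have length at least $2r$. Put $m=|x|$ and
$n=|xy|$, and consider the intervals
\[
  I=[0,m)\qquad\text{and}\qquad J=[m-r,n+r).
\]
Both map injectively to $\Z/n\Z$, because $|J|=2r+|y|\leq n$. Their images cover
the circle and meet exactly in $[0,r)\cup[m-r,m)$.

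Let $C$ be the digraph on those $j\in J$ whose residue is a vertex of $D_S(xy)$,
with an arc $j\to j'$ whenever the integer $j'-j$ lies in $S$. We make $C$ a
piece by naming $m-r+i$ the $i$-th right vertex and $n+i$ the $i$-th left
vertex, whenever these are present.

We claim that $D_S(xy)=A(x)\oplus C$. Every arc of $A(x)$ or $C$ gives an arc of
$D_S(xy)$. Conversely, an arc of $D_S(xy)$ is represented by a pair of integers
whose difference lies in $S$. After a translation by a multiple of $n$, the
smaller of the two lies in $[0,n)$. If the larger one is less than $m$, then
both lie in $I$. Otherwise, the smaller one is at least $m-r$ and the larger one
is less than $n+r$, so both lie in $J$. This proves the claim.

Read along $J$, the letters are the last $r$ letters of $x$, then $y$, and then
the first $r$ letters of $x$. Therefore the same construction for $x'$ gives the
same piece $C$, up to the names of interior vertices. The token is on the $0$-th
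left vertex, which belongs to $C$. Theorem~\ref{thm:replacement} now gives the
result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
The pieces $A(1^m)$ with $2r\leq m\leq 2r+t_{2r}$ all have the same boundary, of
size $2r$. We compute their characteristics. As only $t_{2r}$ characteristics
are possible, we find $m<m'$ in this range with $\sig(1^m)=\sig(1^{m'})$. By
Lemma~\ref{lem:signature},
\[
  \val(K_S(1^{m+\ell}))=\val(K_S(1^{m'+\ell}))\qquad\text{for all }\ell\geq0.
\]
We take $n_0=m$ and $p=m'-m$. The last assertion of the theorem follows from
Example~\ref{ex:evaluations}.
\end{proof}

\begin{remark}
One can also count the initial placement of the token as a move. All placements
are equivalent, so this version has the value $\varphi(\{\val(K_S(1^n))\})$. It
is eventually periodic with the same $n_0$ and $p$.
\end{remark}

\subsection{An Automaton for All Positions}\label{subsec:automaton}

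\begin{theorem}\label{thm:regular}
From $S$ and the evaluation, one can construct a deterministic finite automaton
whose state after reading a position word $x$ determines $\val(K_S(x))$. In
particular, the position words of any given value form a regular language.
\end{theorem}

\begin{proof}
Start with the set $W=\{1\}$ of words. As long as there are $w\in W$ and a
letter $a$ such that no word in $W$ has the signature $\sig(wa)$, add $wa$ to
$W$. This process stops, because there are finitely many signatures. Let
$\delta(w,a)$ be the word in $W$ with signature $\sig(wa)$. The automaton enters
the state $1\in W$ on reading the initial letter $1$, and follows $\delta$ from
then on.

We show by induction on $|x|$ that the state $w$ reached on $x$ satisfies
$\val(K_S(wy))=\val(K_S(xy))$ for all $y$. This is clear for $x=1$. For the
induction step, Lemma~\ref{lem:signature} and the induction hypothesis give
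\[
  \val(K_S(\delta(w,a)\,y))=\val(K_S(way))=\val(K_S(xay)).
\]
Taking $y$ to be empty, we see that the state $w$ determines the value of $x$.
\end{proof}

\begin{corollary}
For a fixed move set, a winning move in normal or mis\`ere play can be found in
time $O(n)$ from every position on $n$ cells that has one.
\end{corollary}

\begin{proof}
There are at most $|S|$ options. The word of each is obtained by changing the
first letter to $0$ and rotating. We run the automaton on each of these words.
\end{proof}

\section{Other Circular Boards}\label{sec:boards}

The argument of Section~\ref{subsec:cut} still works if each cell is replaced by
a finite set of vertices, and if the circle is closed with a twist.

Let $F$ be a finite set and $\pi$ a permutation of $F$. Let $X$ be an infinite
digraph on $F\times\Z$ whose arcs change the second coordinate by at most $r$,
where $r\geq1$. We assume that $(a,i)\mapsto(a,i+1)$ and $(a,i)\mapsto(\pi a,i)$
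are automorphisms of $X$. For $n\geq1$, let $X_n$ be the quotient of $X$ in
which $(a,i)$ is identified with $(\pi a,i+n)$.

\begin{theorem}\label{thm:boards}
For every $a_0\in F$, the sequence $n\mapsto\val(X_n,(a_0,0))$ is eventually
periodic, with $n_0+p\leq 2r+t_{2r|F|}$.
\end{theorem}

\begin{proof}
For $m\geq2r$, let $A_m$ be the subgraph of $X$ induced by $F\times[0,m)$. Its
boundary consists of the left vertices $(a,i)$ and the right vertices
$(a,m-r+i)$, for $a\in F$ and $0\leq i<r$. As before, we name them independently
of $m$.

For $n=m+\ell$ with $\ell\geq0$, let $E_\ell$ be the subgraph of $X$ induced by
$F\times[m-r,n+r)$. It has the same right vertices, and we give $(\pi a,n+i)$
the name of the left vertex $(a,i)$. Since $X$ is invariant under translation,
the piece $E_\ell$ does not depend on $m$.

Both pieces map injectively to $X_n$, their images cover all vertices, and they
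meet exactly in the boundary. Every arc of $X_n$ lifts to an arc of $X$ whose
smaller second coordinate lies in $[0,n)$. As in Lemma~\ref{lem:signature}, this
lift belongs to $A_m$ or to $E_\ell$. Hence $X_{m+\ell}=A_m\oplus E_\ell$.

There are $m<m'$ in $[2r,2r+t_{2r|F|}]$ such that $A_m$ and $A_{m'}$ have the
same characteristic. Since $(a_0,0)$ is a boundary vertex,
Theorem~\ref{thm:replacement} shows that the values for $m+\ell$ and $m'+\ell$
agree for all $\ell\geq0$.
\end{proof}

The out-degrees of the $X_n$ are bounded independently of $n$, so the theorem
applies to nim-values as well as to outcomes. Our first application is to the
boards studied in~\cite{NP,HH}.

\begin{corollary}\label{cor:torus}
For every fixed $m$, the value of Geography on the Cartesian product
$C_m\times C_n$ of directed cycles is eventually periodic in $n$.
\end{corollary}

\begin{proof}
Take $F=\Z/m\Z$ and $X=\Cay(F\times\Z,\{(1,0),(0,1)\})$, and let $\pi$ be the
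identity.
\end{proof}

The second application allows the steps to grow with the circle.

\begin{corollary}\label{cor:fractions}
Let $\alpha_1,\dots,\alpha_h$ be rational numbers and $a_1,\dots,a_h$ integers,
and put $S_n=\{\lfloor\alpha_jn\rfloor+a_j : 1\leq j\leq h\}$. Then
$n\mapsto\val(K_{S_n}(1^n))$ is eventually periodic.
\end{corollary}

\begin{proof}
A sequence is eventually periodic if its restrictions to all residue classes
modulo some number are. Write $\alpha_j=b_j/d$ with a common denominator
$d\geq1$, and restrict to $n=dk+c$ with $c$ fixed. The steps then have the form
$b_jk+c_j$, with integers $c_j$ that do not depend on $k$.

Let $\Gamma=\Z^2/\langle(d,c)\rangle$, and let $S\subseteq\Gamma$ consist of the
classes of the pairs $(b_j,c_j)$. The homomorphism $\Z^2\to\Z$ given by
$(x,y)\mapsto xk+y$ is onto, has kernel $\langle(1,-k)\rangle$, and sends
$(d,c)$ to $n$. It therefore induces an isomorphism
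\[
  \Gamma/\langle(1,-k)\rangle\cong\Z/n\Z
\]
that carries $S$ to $S_n$.

The group $\Gamma$ has rank one, and the class of $(0,-1)$ has infinite order
because $d\neq0$. We can thus identify $\Gamma$ with $F\times\Z$, for a finite
abelian group $F$, in such a way that $(1,0)$ becomes $(f_0,n_0)$ and $(0,-1)$
becomes $(f_1,n_1)$ with $n_1>0$. Then $(1,-k)$ becomes $(f_0+kf_1,n_0+kn_1)$.

Now restrict $k$ to a residue class modulo $|F|$, so that $f:=f_0+kf_1$ is
constant. Let $X=\Cay(\Gamma,S)$ and $\pi a=a+f$. For all large $k$ in this
class, our board is $X_{n_0+kn_1}$. These indices form an arithmetic
progression, so the values are eventually periodic by
Theorem~\ref{thm:boards}.
\end{proof}

\section{Non-Existence of Small Automata}\label{sec:lower}

The numbers $t_k$ in \eqref{eq:size} grow faster than every tower of fixed
height. For Theorem~\ref{thm:regular}, such growth is unavoidable, even for
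positive steps and the normal-play outcome.

\begin{theorem}\label{thm:lower}
There is no elementary bound $f$ such that, for all $r$ and all
$S\subseteq[1,r]$, the position words $x$ for which the first player wins
$K_S(x)$ in normal play are recognized by a deterministic automaton with at most
$f(r)$ states.
\end{theorem}

We use the following theorem of Meyer and Stockmeyer~\cite{Mey,Sto}: \emph{no
algorithm with elementary running time decides whether a given monadic
second-order sentence in the signature $\{<\}$ holds in some nonempty finite
linear order.} In Section~\ref{subsec:sentences}, we turn such a sentence into a
family of Geography positions, with one lap for each quantifier. In
Section~\ref{subsec:embedding}, we realize these positions in Kotzig's Nim.

\subsection{From Sentences to Games}\label{subsec:sentences}

Let $\theta$ be a sentence, written with the connectives $\neg,\wedge,\vee$. We
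replace elements by singleton sets, move the quantifiers to the front, and add
dummy quantifiers. With a polynomial increase in length, this brings $\theta$
into the form
\[
  \forall Y_1\,\exists Y_2\cdots\forall Y_{k-1}\,\exists Y_k\ \psi,
\]
where $k\geq2$ is even. Here $\psi$ is a Boolean combination of statements of
the forms ``$Y_i$ is a singleton'', ``$Y_i\subseteq Y_j$'', and ``every element
of $Y_i$ is less than every element of $Y_j$''.

Subsets $Y_1,\dots,Y_k$ of $[1,n]$ are encoded by a word of length $n$ over
$\Sigma=\{0,1\}^k$: the $j$-th bit of the $i$-th letter tells whether
$i\in Y_j$. Each of the basic statements is recognized by a deterministic
automaton with at most three states. Their product gives an automaton
$(Q,q_0,\delta,Q_{\mathrm{acc}})$ for $\psi$, with $|Q|$ at most exponential in
the length of $\psi$.

For $n\geq1$, we define a digraph $G_n$. Each vertex is a pair of a \emph{type}
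and a \emph{level} in $\Z/(2n+1)\Z$. The types present at each level are as
follows, where $1\leq i\leq n$, $1\leq j\leq k$, $q\in Q$ and $\sigma\in\Sigma$:
\[
\begin{array}{ll}
  \text{level }0: & b_1,\dots,b_{k+1}\text{ and }z,\\[2pt]
  \text{level }2i-1: & \text{all }a_j\text{ and all }(q,\sigma),\\[2pt]
  \text{level }2i: & \text{all }c_j^0,\ c_j^1\text{ and all }q.
\end{array}
\]
There is an arc from a vertex to a vertex on the next level whenever their types
are related in the following list, where $\varepsilon\in\{0,1\}$:
\begin{equation}\label{eq:types}
\begin{gathered}
  b_j\to a_j,\qquad a_j\to c_j^\varepsilon,\qquad
  c_j^\varepsilon\to a_j,\qquad c_j^\varepsilon\to b_{j+1},\\
  b_{k+1}\to(q_0,\sigma),\qquad q\to(q,\sigma),\qquad
  (q,\sigma)\to\delta(q,\sigma),\\
  (q,\sigma)\to c_j^{\sigma_j},\qquad
  q\to z\ \text{ for }q\in Q_{\mathrm{acc}}.
\end{gathered}
\end{equation}
There are no other arcs. The token starts on $b_1$.

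\begin{lemma}\label{lem:sentence}
The first player wins on $G_n$ if and only if $\theta$ holds in $([1,n],<)$.
\end{lemma}

\begin{proof}
For $1\leq j\leq k$, the $j$-th lap runs from $b_j$ to $b_{j+1}$ through
vertices of the types $a_j$ and $c_j^\varepsilon$. The only choice is which of
$c_j^0$ and $c_j^1$ to visit on each level $2i$. We let $Y_j$ be the set of
those $i$ for which $c_j^1$ is visited. The choices are the even-numbered moves
of the lap, and a lap has $2n+1$ moves. Hence the second player chooses $Y_1$,
the first player chooses $Y_2$, and so on. As $k$ is even, the first player is
to move from $b_{k+1}$.

In the last lap, the first player announces a letter $\sigma$ for each $i$ in
turn, by moving to $(q,\sigma)$ on level $2i-1$. Suppose that $\sigma$ differs,
in bit $j$, from the $i$-th letter of the word encoding $Y_1,\dots,Y_k$. Then
$c_j^{\sigma_j}$ on level $2i$ is unused, and the second player can move there.
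Its only out-neighbour, of type $a_j$ or $b_{j+1}$, has been used, so the first
player loses. If $\sigma$ is the correct letter, then all the vertices
$c_j^{\sigma_j}$ on level $2i$ have been used, and the second player must move
to $\delta(q,\sigma)$.

If all announcements are correct, the token follows the run of the automaton and
reaches its final state $q$ on level $2n$, with the first player to move. If $q$
is accepting, the move to $z$ wins; otherwise, there is no move. Thus the first
player wins the last lap exactly if $\psi(Y_1,\dots,Y_k)$ holds, and the claim
follows.
\end{proof}

\subsection{Embedding in a Circle}\label{subsec:embedding}

Let $u$ be the number of types, which does not depend on $n$, and put $M=2^u$.

\begin{lemma}\label{lem:embedding}
There are a move set $S\subseteq[1,2M]$ and words $x$ and $y$ such that
$K_S(xy^n)$ is isomorphic to $(G_n,b_1)$ for all $n\geq1$.
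\end{lemma}

\begin{proof}
List the types as $\tau_0,\dots,\tau_{u-1}$ with $\tau_0=b_1$, and put
$h(\tau_i)=2^i-1$. Then $0\leq h(\tau)<M/2$, and a nonzero difference
$h(\tau')-h(\tau)$ determines the pair $(\tau,\tau')$. Let
\[
  S=\{M+h(\mu')-h(\mu) : \mu\to\mu'\text{ is listed in \eqref{eq:types}}\}.
\]
On a circle of length $(2n+1)M$, place the vertex of type $\tau$ and level $l$
on the cell $lM+h(\tau)$, and mark all other cells as used. The resulting word
has the form $xy^n$, where $|x|=M$ and $|y|=2M$, and neither $x$ nor $y$ depends
on $n$. The vertex $b_1$ is on cell $0$.

Every arc of $G_n$ is a step in $S$. Conversely, suppose that the step belonging
to $\mu\to\mu'$ leads from the cell of $(\tau,l)$ to the cell of $(\tau',l')$.
Reducing modulo $M$ gives
\[
  h(\tau')-h(\tau)\equiv h(\mu')-h(\mu)\pmod M.
\]
Both sides have absolute value less than $M/2$, so they are equal. They are
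nonzero, because \eqref{eq:types} never relates a type to itself. Hence
$(\tau,\tau')=(\mu,\mu')$, and it follows that $l'\equiv l+1\pmod{2n+1}$. The
step is therefore an arc of $G_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that such a bound $f$ exists; we may take it to be a tower of fixed
height. Given $\theta$, construct $S$, $x$ and $y$ as above. By
Lemmas~\ref{lem:sentence} and~\ref{lem:embedding}, there is a deterministic
automaton with at most $f(2M)$ states that, for $n\geq1$, accepts $xy^n$ exactly
if $\theta$ holds in $([1,n],<)$.

Every state reached on a word $xy^n$ with $n\geq1$ is already reached for some
$n$ with $1\leq n\leq f(2M)$. So if $\theta$ holds in some nonempty finite
linear order, it holds in one of size at most $f(2M)$. Since
$u=4k+2+|Q|(1+2^k)$, this size is elementary in the length of $\theta$.
Evaluating $\theta$ by exhaustive search on all orders up to this size takes
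elementary time. This contradicts the theorem of Meyer and Stockmeyer.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

Kotzig's Nim is eventually periodic for every finite move set, in normal and
mis\`ere play, and solving it for all $n$ is a finite computation. Our bounds
are far too large to make this computation practical, and we have not determined
the least period for any new move set.

The main remaining question is how large that period can be. The positions used
in Theorem~\ref{thm:lower} have many cells marked as used in advance, so the
theorem gives no lower bound for the starting positions $K_S(1^n)$. We do not
know whether their least period and preperiod have an elementary bound in terms
of the largest step, even when $|S|=2$.

Two further cases lie outside our method. On $C_m\times C_n$ with both $m$ and
$n$ growing, the boundaries of the pieces grow as well. In a mis\`ere sum of
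several growing circles, play can switch between the components unboundedly
often, and Example~\ref{ex:evaluations}(iii) covers only the case in which all
components but one are fixed.

\end{document}
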